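\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\whH}{\widehat{H}}
\DeclareMathOperator{\cut}{\mathsf{cut}}

\title{A short proof of the Erdős--Pósa property for immersions and topological minors in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof that the following hold for every simple digraph $H$, positive integer $k$, and tournament $T$:
\begin{itemize}
\item $T$ has $k$ arc-disjoint immersion copies of $H$, or some $\Oh_H(k)$ arcs meet all such copies.
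\item $T$ has $k$ vertex-disjoint topological minor copies of $H$, or some $\Oh_H(k)$ vertices meet all such copies.
\end{itemize}
Bożyk and Pilipczuk [DMTCS '22] proved these statements with the bounds $\Oh_H(k^3)$ and $\Oh_H(k\log k)$, respectively. Our proof sorts the vertices by outdegree and scans them once from left to right.
\end{abstract}

\section{Introduction}

If a graph contains $k$ disjoint objects of some kind, then at least $k$ elements are needed to hit all objects of that kind. An Erdős--Pósa theorem is an approximate converse. The name comes from the theorem of Erdős and Pósa~\cite{EP} that in a graph without $k$ vertex-disjoint cycles, all cycles can be hit by $\Oh(k\log k)$ vertices. Theorems of this type also hold for models of a fixed planar minor~\cite{RS} and for directed cycles~\cite{RRST}; many more are surveyed in~\cite{RT}.

\paragraph{Our contribution.}
We study this duality in tournaments, for two kinds of copies of a fixed digraph. In both kinds, arcs are represented by directed paths. These are arc-disjoint in an immersion copy and internally vertex-disjoint in a topological minor copy (see Section~\ref{sec:prelims}).

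\begin{definition}
A digraph $H$ has the \emph{Erdős--Pósa property for immersions in tournaments}, with \emph{bounding function} $f$, if for all $k\geq 1$, every tournament without $k$ pairwise arc-disjoint immersion copies of $H$ has a set of at most $f(k)$ arcs meeting every immersion copy of $H$.
\end{definition}

\begin{definition}
A digraph $H$ has the \emph{Erdős--Pósa property for topological minors in tournaments}, with \emph{bounding function} $f$, if for all $k\geq 1$, every tournament without $k$ pairwise vertex-disjoint topological minor copies of $H$ has a set of at most $f(k)$ vertices meeting every topological minor copy of $H$.
\end{definition}

Raymond~\cite{R} established both properties for strongly connected $H$. Bożyk and Pilipczuk then removed this assumption.

\begin{theorem}[\cite{BP}]\label{thm:BP}
Every simple digraph $H$ has the Erdős--Pósa property in tournaments for immersions, with $f(k)\in\Oh_H(k^3)$, and for topological minors, with $f(k)\in\Oh_H(k\log k)$.
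\end{theorem}

They left open whether $f$ can be linear, as it is for arc-disjoint directed cycles in tournaments~\cite{Bessy}. We give a simpler proof of Theorem~\ref{thm:BP}, which also answers this question.

\begin{theorem}\label{thm:imm}
For immersions in tournaments, every simple digraph $H$ has the Erdős--Pósa property with a bounding function in $\Oh_H(k)$.
\end{theorem}

\begin{theorem}\label{thm:top}
For topological minors in tournaments, every simple digraph $H$ has the Erdős--Pósa property with a bounding function in $\Oh_H(k)$.
\end{theorem}

The proof in~\cite{BP} starts from two theorems of Fomin and Pilipczuk~\cite{FP}, which bound the cutwidth and the pathwidth of the host tournament. It treats strongly connected digraphs first. For a general $H$, it builds a hitting set for each topological ordering of the strong components and compares the resulting partitions of the tournament. For immersions it also needs a probabilistic packing argument and a theorem of Erdős and Hanani.

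We use no external results, and both theorems follow from the same two lemmas. Lemma~\ref{lem:route} says that if the vertices are sorted by outdegree, then a large cut yields a copy of $H$ with short paths. It takes the place of both width theorems. Lemma~\ref{lem:scan} says that if all cuts have small vertex covers, then one scan of the ordering finds either $k$ disjoint copies or a few cuts meeting all copies. The scan always takes whichever eligible strong component shows up first. For this reason there is no need to enumerate topological orderings, and strongly connected digraphs are not a separate case.

Several ingredients come from earlier work. Outdegree orderings and greedy routing along short paths are due to Pilipczuk~\cite{P} and Fomin and Pilipczuk~\cite{FP}. For $F=\varnothing$, Lemma~\ref{lem:route} is essentially their result restricted to tournaments. We prove it directly, by a variant of Landau's argument~\cite{L} that a vertex of maximum outdegree reaches every vertex in at most two steps. Cutting off the shortest prefix that contains a copy is a classical step, used for tournaments in~\cite{R}. From~\cite{BP} we take the idea of collecting many copies of each strong component and joining them by forward arcs, as well as the use of Observation~\ref{obs:acyclic} for acyclic $H$. Dujmović, Joret, Micek, and Morin~\cite{DJMM} scan a path decomposition for whichever missing component of a forest appears first. Our scan adapts this idea to components that must appear in a prescribed partial order. Finally, starting from a maximal packing of small copies is a standard device.

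The linear dependence on $k$ is best possible whenever $H$ has an arc, since tournaments can contain arbitrarily many disjoint copies. We have not tried to optimize the dependence on $H$.

\section{Preliminaries}\label{sec:prelims}

Digraphs are finite, and have no loops and no parallel arcs; two opposite arcs are allowed. We write $|H|=|V(H)|$ and $\|H\|=|V(H)|+|A(H)|$, and we assume that $|H|\geq 1$. A strong component is \emph{trivial} if it has one vertex. A \emph{matching} is a set of arcs with pairwise disjoint sets of endpoints. A \emph{cover} of a set of arcs is a set of vertices containing an endpoint of each of them.

\paragraph{Immersions and topological minors.}
An \emph{immersion copy} $\whH$ of $H$ consists of distinct \emph{branch vertices} $\phi(u)$ for $u\in V(H)$, together with pairwise arc-disjoint directed paths, one from $\phi(u)$ to $\phi(v)$ for each $(u,v)\in A(H)$. It is a \emph{topological minor copy} if, in addition, no internal vertex of a path is a branch vertex or lies on another path. For a strong component $C$ of $H$, let $\whH|_C$ be formed by the branch vertices and paths that represent $C$. This is a strongly connected copy of $C$, of the same kind as $\whH$.

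A copy is \emph{short} if each of its paths has at most $5$ arcs. A short copy of $H$ has at most $4\|H\|$ vertices and at most $5\|H\|$ arcs.

\paragraph{Tournaments.}
A \emph{tournament} has exactly one arc between any two vertices. We denote the outdegree of $v$ by $d^+(v)$. Averaging gives the following.

\begin{observation}\label{obs:deg}
Let $t$ be a positive integer. A tournament on at least $2t$ vertices has a vertex of outdegree at least $t$. Hence, in any tournament, fewer than $2t$ vertices have outdegree below $t$. The same holds for indegrees.
\end{observation}

If $H$ is acyclic, we can map a source of $H$ to a vertex given by Observation~\ref{obs:deg} and continue recursively among its out-neighbours. This shows the next fact.

\begin{observation}\label{obs:acyclic}
If $H$ is acyclic, then every tournament on at least $2^{|H|}$ vertices contains $H$ as a subgraph, and so contains a short copy of $H$ of either kind.
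\end{observation}

\paragraph{Cuts.}
An \emph{ordering} of a tournament $T$ is a bijection $\sigma\colon V(T)\to\{1,\ldots,|T|\}$. An arc $(u,v)$ is \emph{backward} if $\sigma(u)>\sigma(v)$. The \emph{cuts} of $\sigma$ are the sets
\[
\cut[\alpha]=\{(u,v)\in A(T)\ :\ \sigma(u)>\alpha\geq\sigma(v)\},\qquad \alpha=0,1,\ldots,|T|.
\]
The ordering is \emph{sorted} if the outdegrees are non-increasing along it.

The next lemma finds a copy of $H$ in any large cut of a sorted ordering. The set $F$ is needed only for the linear bound in Theorem~\ref{thm:imm}. Everywhere else we take $F=\varnothing$ and $d=0$.

\begin{lemma}\label{lem:route}
Let $H$ be a digraph, $T$ a tournament with a sorted ordering, $F\subseteq A(T)$, and $d\geq 0$ an integer. Let $M\subseteq\cut[\alpha]\setminus F$ be a set of at least $21(4\|H\|+d)$ arcs, each of whose endpoints is incident with at most $d$ arcs of $F$.
\begin{enumerate}
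\item[(a)] If the arcs of $M$ have pairwise different tails, or have pairwise different heads, then $T-F$ contains a short immersion copy of $H$.
\item[(b)] If $M$ is a matching, then $T-F$ contains a short topological minor copy of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the ordering and all arcs of $T$ and $H$ keeps the ordering sorted and exchanges heads with tails. So we may assume that the tails are pairwise different. Let $B$ be the set of tails, and for $b\in B$ let $(b,a_b)$ be the arc of $M$ with tail $b$. Every head $a_b$ precedes all of $B$, hence
\begin{equation}\label{eq:sorted}
a_b\notin B\qquad\text{and}\qquad d^+(a_b)\geq d^+(b')\qquad\text{for all } b,b'\in B.
\end{equation}
Put $r=4\|H\|+d$, so that $|B|\geq 21r$. By Observation~\ref{obs:deg}, at least $r\geq|H|$ vertices of $B$ have both $5r$ out-neighbours and $5r$ in-neighbours in $B$. Choose the branch vertices among them.

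We construct the paths one at a time. Suppose the next one should lead from $x$ to $y$. Let $S$ consist of all branch vertices and all vertices of the earlier paths; thus $|S|\leq 4\|H\|$. Say that $v$ is \emph{blocked for $u$} if $v\in S$ or an arc of $F$ joins $u$ and $v$. If $u$ is an endpoint of an arc of $M$, then at most $r$ vertices are blocked for $u$.

Choose an out-neighbour $b\in B$ of $x$ that is not blocked for $x$. In case (b) require also that $a_b\notin S$, which excludes at most $r$ more of the at least $5r$ candidates. Write $a=a_b$. Let $U$ be the set of out-neighbours of $a$ that are not blocked for $a$, and let $Y$ be the set of in-neighbours of $y$ in $B\setminus\{b\}$ that are not blocked for $y$. Then
\[
|U|\geq d^+(a)-r\qquad\text{and}\qquad |Y|\geq 4r-1.
\]
If there is a vertex $b'\in U\cap Y$, we use the path
\[
x\to b\to a\to b'\to y.
\]
Otherwise, by Observation~\ref{obs:deg}, some $b'\in Y$ has at least $2r-1$ out-neighbours in $Y$, and none of these is in $U$. By~\eqref{eq:sorted}, the number of out-neighbours of $b'$ in $U$ is at most
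\[
d^+(a)-(2r-1)\leq |U|-(r-1).
\]
So $b'$ has at least $r-1>d$ in-neighbours in $U$, and one of them, $w$, satisfies $(w,b')\notin F$. We use the path
\[
x\to b\to a\to w\to b'\to y.
\]

In both cases the listed vertices are distinct, because $a\notin B$, $b\notin U\cup Y$, and $b,w,b'\notin S$. No arc of the path is in $F$. Every arc of the path has an endpoint outside $S$, so it is on no earlier path. In case (b), all internal vertices are outside $S$. Hence the paths form the required copy.
\end{proof}

\section{Erdős--Pósa property for immersions}

We begin with the scan. It does not depend on which kind of copy is considered, and we will use it again in Section~\ref{sec:top}.

\begin{lemma}\label{lem:scan}
Let ``copy'' mean either immersion copy throughout, or topological minor copy throughout. Let $H$ be a digraph that is not acyclic, let $k\geq 1$, and let $\sigma$ be an ordering of a tournament $T$ in which every cut has a cover of size at most $p$, where $p$ is an integer. Then $T$ contains $k$ vertex-disjoint copies of $H$, or there are at most $2|H|(k+|H|p)$ cuts of $\sigma$ whose union contains an arc of every copy of $H$.
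\end{lemma}

\begin{proof}
Put $s=k+|H|p$. By a \emph{component} we mean a strong component of $H$. Going from left to right, we split off consecutive intervals of $\sigma$, called \emph{blocks}, and give each block to a component. A component is \emph{complete} once it has received $s$ blocks. It is \emph{active} if it is not complete, but all other components from which it is reachable in $H$ are complete. At any moment,
\begin{equation}\label{eq:active}
\text{every incomplete component is reachable from an active one (possibly itself).}
\end{equation}
To see this, take the topologically first incomplete component from which the given one is reachable.

One step of the scan is as follows. Take the shortest prefix of the remaining vertices that contains a copy of some active component. Make this prefix a block, and give it to one such component. The scan stops when there is no such prefix. It creates at most $|H|s$ blocks.

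\begin{claim}\label{clm:pack}
If all components become complete, then $T$ contains $k$ vertex-disjoint copies of $H$.
\end{claim}

\begin{proof}
For each component $C$, take a cover of size at most $p$ of the cut immediately after the last block of $C$. Let $X$ be the union of these covers. At most $|H|p$ blocks meet $X$, so every component has $k$ blocks disjoint from $X$. Arrange these into $k$ disjoint groups, each with one block of every component. In each block fix a copy of its component.

Suppose $H$ has an arc from a component $C$ to another component $C'$. Then $C'$ became active only after $C$ was complete. So every arc of $T$ from a block of $C'$ to a block of $C$ lies in the cut chosen for $C$, and has an endpoint in $X$. Within a group, therefore, all arcs between the blocks of $C$ and $C'$ are directed from the former to the latter. Each arc of $H$ between different components can thus be represented by the single arc of $T$ joining its two branch vertices. This turns every group into a copy of $H$.
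\end{proof}

Assume now that some component never becomes complete. For the last vertex $v$ of each block, \emph{select} the cuts $\cut[\sigma(v)-1]$ and $\cut[\sigma(v)]$. We have selected at most $2|H|s$ cuts, so the following claim finishes the proof.

\begin{claim}\label{clm:hit}
Every copy of $H$ contains an arc of a selected cut.
\end{claim}

\begin{proof}
The selected cuts divide $\sigma$ into nonempty intervals, which we call \emph{parts}. The last vertex of each block is a part on its own. Every other part is called a \emph{gap}; it is a block without its last vertex, or the set of vertices remaining when the scan stops. A component is \emph{active at} a gap if it was active in the step that began at the first vertex of that gap (including the final, unsuccessful step). By~\eqref{eq:active}, some component is active at every gap. By the rule of the scan,
\begin{equation}\label{eq:gap}
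\text{a gap contains no copy of a component active at it.}
\end{equation}
In particular, a component active at a gap is non-trivial.

Suppose that a copy $\whH$ avoids the selected cuts. Then no arc of $\whH$ leads from a part to an earlier part. If $C$ is a non-trivial component, then $\whH|_C$ is strongly connected and has at least two vertices, so it lies within one gap. As $H$ is not acyclic, there is at least one gap.

Let $J$ be the first gap at which some active component $C$ has $\whH|_C$ in $J$ or in an earlier gap. Such a gap exists, because the last gap qualifies. By~\eqref{eq:gap}, $\whH|_C$ lies in a gap $J'$ strictly before $J$. Since $C$ is active at $J$, it was incomplete at $J'$. By~\eqref{eq:active}, it is reachable from a component $C'$ that is active at $J'$. Then $\whH$ contains a directed walk from $\whH|_{C'}$ to $\whH|_C$, so $\whH|_{C'}$ lies in $J'$ or in an earlier gap. Thus $J'$ also qualifies, contrary to the choice of $J$.
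\end{proof}

Claims~\ref{clm:pack} and~\ref{clm:hit} prove the lemma.
\end{proof}

For $H$ that is not acyclic, the cubic bound of Theorem~\ref{thm:BP} is now immediate. Suppose $T$ has no $k$ arc-disjoint immersion copies of $H$, and sort $T$. Apply Lemma~\ref{lem:route}(a), with $F=\varnothing$ and $d=0$, to the disjoint union of $k$ copies of $H$. It shows that every cut has fewer than $p=84\|H\|k$ distinct tails and fewer than $p$ distinct heads. Lemma~\ref{lem:scan} then gives $\Oh_H(k)$ cuts, each with at most $p^2$ arcs, that meet all copies.

To obtain the linear bound, we first set aside a maximal packing of short copies.

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
If $H$ has no arcs, then $f=0$ works, since (as in~\cite{BP}) a copy without arcs may be repeated $k$ times. So let $H$ have an arc, put $m=\|H\|$, and let $T$ be a tournament without $k$ arc-disjoint immersion copies of $H$. Take a maximal family of arc-disjoint short immersion copies, and let $F$ be the set of their arcs. Then $|F|\leq 5mk$, and $T-F$ has no short immersion copy of $H$.

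Suppose first that $H$ is acyclic, and put $q=2^{|H|}$. If $|T|\geq q$, then by Observation~\ref{obs:acyclic} every set of $q$ vertices spans an arc of $F$. A given arc is spanned by a $\binom{q}{2}/|A(T)|$ fraction of these sets, so $|A(T)|\leq\binom{q}{2}|F|$. If $|T|<q$, then $|A(T)|\leq\binom{q}{2}$. Either way, $A(T)$ itself is a hitting set of size $\Oh_H(k)$.

Now suppose that $H$ is not acyclic, and fix a sorted ordering $\sigma$ of $T$. Let $d_F(v)$ be the number of arcs of $F$ incident with $v$, and let $W=\{v: d_F(v)\geq 1\}$, so that $|W|\leq 2|F|$. Divide the backward arcs outside $F$ into the set $F'$ of those with an endpoint in $W$, and the set $R$ of all others. We show that $F'$ is small and that $R$ has few arcs in each cut.

Charge each arc of $F'$ to an endpoint with the larger value of $d_F$, breaking ties arbitrarily. Fix $v\in W$ and put $d=d_F(v)$. Both endpoints of an arc charged to $v$ are incident with at most $d$ arcs of $F$. The charged arcs with head $v$ lie in $\cut[\sigma(v)]$ and have different tails. Those with tail $v$ lie in $\cut[\sigma(v)-1]$ and have different heads. By Lemma~\ref{lem:route}(a), fewer than $42(4m+d)\leq 210md$ arcs are charged to $v$. Summing over $v\in W$ gives
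\[
|F'|\leq 420m|F|.
\]

Next, by Lemma~\ref{lem:route}(a) with $d=0$, the arcs of $R$ in any one cut have fewer than $84m$ distinct tails and fewer than $84m$ distinct heads. So there are at most $(84m)^2$ such arcs. Their tails together with $W$ cover the whole cut, and hence every cut has a cover of size at most $p=2|F|+84m\in\Oh_H(k)$.

Vertex-disjoint copies are arc-disjoint, so Lemma~\ref{lem:scan} gives at most $2|H|(k+|H|p)$ cuts whose union $Z$ meets every immersion copy of $H$. Since $Z\subseteq F\cup F'\cup R$, we conclude that
\[
|Z|\leq |F|+420m|F|+2|H|(k+|H|p)(84m)^2\in\Oh_H(k).\qedhere
\]
\end{proof}

\section{Erdős--Pósa property for topological minors}\label{sec:top}

Here the same two lemmas apply more directly, because deleting vertices from a tournament leaves a tournament.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Put $m=\|H\|$, and let $T$ be a tournament without $k$ vertex-disjoint topological minor copies of $H$. Take a maximal family of vertex-disjoint short topological minor copies, and let $X$ be the set of their vertices. Then $|X|\leq 4mk$, and the tournament $T'=T-X$ has no short topological minor copy of $H$.

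If $H$ is acyclic, then $|T'|<2^{|H|}$ by Observation~\ref{obs:acyclic}, so $V(T)$ itself is a hitting set of size $\Oh_H(k)$.

Otherwise, fix a sorted ordering of $T'$. By Lemma~\ref{lem:route}(b) with $F=\varnothing$ and $d=0$, no cut contains a matching of $84m$ arcs. The endpoints of a maximal matching in a cut therefore form a cover of size at most $p=168m$. Lemma~\ref{lem:scan} gives at most $2|H|(k+|H|p)$ cuts whose union contains an arc of every topological minor copy of $H$ in $T'$. The covers of these cuts, together with $X$, meet every topological minor copy of $H$ in $T$. The number of vertices used is at most
\[
4mk+2|H|(k+|H|p)p\in\Oh_H(k).\qedhere
\]
\end{proof}

\end{document}
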